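\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convergence of resistor network inversion on optimal grids for layered conductivities via M\"untz--Legendre expansions of transmutation kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The method of optimal grids reconstructs a layered conductivity $\sigma(r)$ in the disc from the coefficients of a continued fraction that interpolates the boundary data. We prove that it converges, locally uniformly away from the centre, for every $\sigma\in C^2$ and every system of interpolation nodes satisfying the M\"untz condition. For $\sigma\in C^4$ we also find the continuum limit of the resistor networks that match measurements at $n$ electrodes. After a normalization independent of $\sigma$, the conductance of the $j$th layer tends to $\sigma(\cos(\pi j/n))$ uniformly in $j$. The proofs use an expansion of the transmutation kernels whose partial sums approximate the Jost functions uniformly in the spectral parameter.
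\end{abstract}

\section{Introduction}

Let $\sigma=\sigma(r)$ be a positive function of class $C^2[0,1]$, and consider in the unit disc the equation
\begin{equation}\label{cond}
\nabla\cdot(\sigma\nabla u)=0 .
\end{equation}
Its Dirichlet-to-Neumann map $\Lambda$ sends $e^{\pm ik\theta}$, $k=1,2,\ldots$, to $kY(k)e^{\pm ik\theta}$. The \emph{admittance} $Y$ is holomorphic for $\re k>0$, and $Y\equiv1$ when $\sigma\equiv1$.

The method of optimal grids recovers $\sigma$ from $Y$ as follows. One chooses nodes $\kappa_1,\ldots,\kappa_N$ with $\re\kappa_i>0$. They may be repeated and may depend on $N$, and their list is invariant under complex conjugation. One interpolates $Y$ at the nodes, counting multiplicities, by a \emph{ladder}
\begin{equation}\label{ladder}
Z(k)=\alpha_1k+\cfrac{1}{\alpha_2k+\cfrac{1}{\ddots+\cfrac{1}{\alpha_Nk}}},\qquad \alpha_j>0 .
\end{equation}
Interpolation of the constant $1$ gives the reference ladder $Z^0$, whose coefficients $\alpha_j^0$ are the steps of the optimal grid. The numbers
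\begin{equation}\label{recon}
\sigma_j=\begin{cases}\alpha_j/\alpha_j^0,& j\text{ odd},\\ \alpha_j^0/\alpha_j,& j\text{ even},\end{cases}
\end{equation}
are then assigned to the radii $r_j=e^{-x_j}$, where $x_j=\frac12(\alpha_1^0+\dots+\alpha_j^0)$.

We prove that this procedure converges. Assume that
\begin{equation}\label{muntz}
\sum_{i=1}^N\frac{\re\kappa_i}{1+|\kappa_i|^2}\to\infty,\qquad N\to\infty .
\end{equation}
Then the radii $r_j$ fill $[0,1]$, and for every $\delta>0$
\begin{equation}\label{main}
\max_{j:\ r_j\ge\delta}|\sigma_j-\sigma(r_j)|\to0
\end{equation}
(Theorem \ref{ThMain}). Condition \eqref{muntz} is equivalent to $Z^0\to1$, so it is needed even for the homogeneous disc. We also treat the circular resistor network whose response matrix is measured at $n$ boundary electrodes. For $\sigma\in C^4$ its conductances $\gamma_j$, and the conductances $\gamma_j^0$ obtained for $\sigma\equiv1$, satisfy
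\begin{equation}\label{main2}
\max_j\Bigl|\frac{\gamma_j}{\gamma_j^0}-\sigma\Bigl(\cos\frac{\pi j}{n}\Bigr)\Bigr|\to0,
\end{equation}
where the maximum is over all layers (Theorem \ref{ThNet}).

Optimal grids were introduced for direct problems in \cite{DK}, \cite{IDK} and applied to inversion by Borcea and Druskin \cite{BD}. The discrete inverse problem for circular planar networks was solved in \cite{CGV}, \cite{CIM}, and layered networks were compared with layered conductivities by Ingerman \cite{Ing}. The two subjects were combined into a method for electrical impedance tomography in \cite{BDG}; see the survey \cite{BDGM}. The closest convergence theorem is that of Borcea, Druskin and Knizhnerman \cite{BDKn}. It concerns a finite interval, and its data are the first $N$ eigenvalues and norming constants. In tomography the data are values of the admittance, and the grids come from rational interpolation. For such grids convergence has been observed numerically, but to our knowledge its proof has remained open even for layered media.

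The difficulty is the following. The continuity of the correspondence between strings and their Weyl functions shows that partial sums of the odd and of the even $\alpha_j$ trace out the correct curve. It gives no information on an individual $\alpha_j$, or on the depth to which the index $j$ belongs.

One step in overcoming this difficulty adapts an idea of Kravchenko, Navarro and Torba \cite{KNT}. They expand a transmutation kernel in Legendre polynomials. The coefficients are finite combinations of the images of powers of the independent variable, and the partial sums approximate the solutions uniformly in the spectral parameter. We use the powers $r^{\kappa_i}$ and the corresponding M\"untz--Legendre polynomials \cite{BEZ}. The characteristic polynomial of the ladder turns out to be expressed, up to a small error, through the partial sums for two kernels. This describes it on the whole imaginary axis, and the individual $\alpha_j$ can then be reached by comparing two systems of orthogonal polynomials. Jacobi expansions of transmutation kernels were used in \cite{KT}, and M\"untz approximation was applied to the stability of radial inverse problems in \cite{DKN}. The interpolation equation \eqref{eq} is of the type studied in \cite{AAK}.

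Section \ref{S2} collects the properties of the transmutation operator and of ladders. Section \ref{S3} estimates the remainder of the M\"untz--Legendre expansion, and Section \ref{S4} derives the representation of the characteristic polynomial. Convergence is proved in Section \ref{S5}. Explicit grids and resistor networks are the subject of Section \ref{S6}.

\section{Transmutations and ladders}\label{S2}

Multiplying $\sigma$ by a constant multiplies $Y$ and all $\sigma_j$ by that constant, so we assume $\sigma(1)=1$. The letters $c,C$ denote positive constants independent of $N$, $j$ and $k$.

Put $\varsigma(x)=\sigma(e^{-x})$ and $p=\varsigma'/(2\varsigma)$. If $\sigma\in C^{m+1}$, then $p,\ldots,p^{(m)}$ are $O(e^{-x})$. For $u=V(x)e^{ik\theta}$, equation \eqref{cond} becomes
\begin{equation}\label{sys}
V'=-kU/\varsigma,\qquad U'=-k\varsigma V ,
\end{equation}
and $Y=U(0)/V(0)$ for the decaying solution. Replacing $\sigma$ by $1/\sigma$ replaces $Y$ by $1/Y$. The decaying solution is
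\begin{equation}\label{UV}
V=\varsigma^{-1/2}e^{-kx}(a-b),\qquad U=\varsigma^{1/2}e^{-kx}(a+b),
\end{equation}
where the Jost functions $a(x,k)$, $b(x,k)$ solve
\begin{equation}\label{volt}
a(x)=1+\int_x^\infty pb\,dy,\qquad b(x)=\int_x^\infty e^{-2k(y-x)}pa\,dy .
\end{equation}
We write $a(k),b(k)$ for their values at $x=0$, and $\mathcal L$ for the line $\re k=-1/4$.

\begin{lemma}\label{Ljost}
The functions $a,b$ are holomorphic for $\re k\ge-1/4$, and there $|a-1|+|b|\le C/(1+|k|)$ uniformly in $x$. For $\re k\ge0$ one has $|a|^2-|b|^2\ge1$, with equality on the imaginary axis. At $x=0$,
\begin{equation}\label{split}
a(k)-1=\frac{\beta_a+a_1(k)}{k+1},\qquad b(k)=\frac{\beta_b+b_1(k)}{k+1},
\end{equation}
with constants $\beta_a,\beta_b$ and with $a_1,b_1\in L^2(\mathcal L)$. If $\sigma\in C^3$, then $a_1,b_1=O(|k|^{-1})$. If $\sigma\in C^4$, then $a$ and $b$ are quadratic polynomials in $1/k$ up to $O(|k|^{-3})$.
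\end{lemma}

\begin{proof}
Since $|e^{-2k(y-x)}|\le e^{(y-x)/2}$ and $p=O(e^{-x})$, successive approximations for \eqref{volt} converge and give $a=O(1)$, $b=O(e^{-x})$. Integration by parts yields
\[
b(x)=\frac{p(x)a(x)}{2k}+\frac1{2k}\int_x^\infty e^{-2k(y-x)}(p'a-p^2b)\,dy .
\]
Hence $b$ and $a-1$ are $O(e^{-x}/|k|)$, and
\[
b(x)=\frac{p(x)}{2k}+\frac1{2k}\int_0^\infty e^{-2ks}p'(x+s)\,ds+O(e^{-x}|k|^{-2}).
\]
This formula, the first equation in \eqref{volt} and Plancherel's theorem give \eqref{split}. One or two further integrations by parts give the last two assertions. Finally, $(|a|^2-|b|^2)'=-4|b|^2\re k$, and $|a|^2-|b|^2\to1$ as $x\to\infty$.
\end{proof}

It follows that the reflection coefficient $\rho=(Y-1)/(Y+1)=b/a$ satisfies
\begin{equation}\label{rho}
|\rho(k)|\le q<1,\qquad |\rho(k)|+|\rho'(k)|\le \frac{C}{1+|k|},\qquad \re k\ge0 .
\end{equation}
By the Paley--Wiener theorem, with $r=e^{-x}$,
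\begin{equation}\label{transm}
r^ka=r^k+\int_0^rK_a(r,t)\,t^k\,\frac{dt}t,\qquad r^kb=\int_0^rK_b(r,t)\,t^k\,\frac{dt}t ,
\end{equation}
where the kernels belong to $L^2(dt/t)$ and do not depend on $k$. Together with \eqref{UV}, these formulas define the transmutation operator taking $r^k$ to the solution regular at the centre.

Let $H^2$ be the Hardy space of the right half-plane, with $\|f\|^2=\frac1{2\pi}\int|f(it)|^2dt$, and let $P$ be the orthogonal projection of $L^2(i\mathbb R)$ onto $H^2$. Put $f^\#(k)=f(-k)$. We call $f$ real if $f(\bar k)=\overline{f(k)}$. In that case $f^\#=\bar f$ on the imaginary axis.

With a ladder \eqref{ladder} we associate the polynomials
\begin{equation}\label{rec}
y_{N+1}=0,\qquad y_N=\mathrm{const}>0,\qquad y_{j-1}=\alpha_jk\,y_j+y_{j+1},\quad 1\le j\le N .
\end{equation}
The constant is chosen so that the \emph{characteristic polynomial} $D=y_0+y_1$ is monic. The polynomial $y_j$ has degree and parity $N-j$, and
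\[
Z=\frac{y_0}{y_1},\qquad \frac{Z-1}{Z+1}=(-1)^N\frac{D^\#}{D}.
\]
By the Routh--Stieltjes theorem \cite[Ch.~XV]{Gant}, the map $(\alpha_j)\mapsto D$ is a bijection from $(0,\infty)^N$ onto the set of real monic polynomials of degree $N$ with all zeros in $\re k<0$. From \eqref{rec} we obtain
\begin{equation}\label{CD}
(k+l)\sum_{i>j}\alpha_iy_i(k)y_i(l)=y_j(k)y_{j+1}(l)+y_{j+1}(k)y_j(l).
\end{equation}
Put $e_j=\sqrt{2\alpha_j}\,y_j/D$ and $\Theta=(-1)^ND^\#/D$. For $j=0$, identity \eqref{CD} reads
\[
\sum_{i=1}^Ne_i(k)e_i(l)=\frac{1-\Theta(k)\Theta(l)}{k+l}.
\]
With $\bar l$ in place of $l$, the right side is the reproducing kernel of the $N$-dimensional space $H^2\ominus\Theta H^2$. Hence $e_1,\ldots,e_N$ is an orthonormal basis of that space.

Objects of the reference ladder carry the superscript $0$. Thus
\[
D^0=\prod_i(k+\kappa_i),\qquad B:=\Theta^0=\prod_i\frac{k-\kappa_i}{k+\kappa_i},\qquad Z^0=\frac{1+B}{1-B}.
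\]
By Blaschke's criterion, \eqref{muntz} holds if and only if $B\to0$ locally uniformly in $\re k>0$. We assume \eqref{muntz} from now on. Let
\[
\mathcal K=H^2\ominus BH^2=\{Q/D^0:\ \deg Q<N\}.
\]
The orthogonal projection onto $\mathcal K$ is
\begin{equation}\label{Pi}
\Pi f=f-B\,P(B^\#f),\qquad f\in H^2,
\end{equation}
and $\Pi f$ is the unique element of $\mathcal K$ that interpolates $f$ at the nodes. The operator $Jf=Bf^\#$ is a unitary involution of $\mathcal K$ and preserves $\deg Q$. For any ladder of length $N$ we put $g=D/D^0$, so that $g-1\in\mathcal K$.

\begin{proposition}\label{Pex}
Let $\tilde\rho$ be real and holomorphic for $\re k>0$, with $|\tilde\rho|\le\tilde q<1$. There is exactly one ladder for which $\Theta$ interpolates $\tilde\rho$ at the nodes. For this ladder $|\Theta-\tilde\rho|\le2|B|$, and $u=g-1$ is the unique solution in $\mathcal K$ of
\begin{equation}\label{eq}
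Ju=\Pi\bigl(\tilde\rho\,(1-B+u)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We have $\Theta=Bg^\#/g=(B+Ju)/(1+u)$. Interpolation therefore means that $Ju-\tilde\rho(1-B+u)\in H^2$ vanishes at the nodes, which is \eqref{eq}. As $\tilde q<1$, this equation has a unique solution, and the solution is real.

It remains to see that $g=1+u$ has no zeros in $\re k\ge0$. The function $\varphi=g^\#-B^\#\tilde\rho g$ is bounded and holomorphic in $\re k>0$. On the axis, $\re(\varphi g)\ge(1-\tilde q)|g|^2>0$ almost everywhere. Hence $\re(\varphi g)$ is a positive harmonic function, and $g\ne0$ in the open half-plane. If $g(it_0)=0$, then also $g^\#(it_0)=0$, so $(\varphi g)(it_0+s)=O(s^2)$ as $s\downarrow0$. This is impossible, because a positive harmonic function is at least $cs$ there. The estimate for $\Theta-\tilde\rho$ follows from the maximum principle.
\end{proof}

\section{The M\"untz--Legendre expansion of the transmutation kernels}\label{S3}

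The map $F\mapsto\int_0^1F(t)t^{k-1}dt$ is unitary from $L^2((0,1),dt/t)$ onto $H^2$. It takes $t^\kappa$ to $1/(k+\kappa)$. So it identifies $\mathcal K$ with the span of $t^{\kappa_1},\ldots,t^{\kappa_N}$, with the usual logarithmic factors at repeated nodes. Orthonormalization of these powers gives the M\"untz--Legendre polynomials. For $\kappa_i=i-\frac12$ they are multiples of $t^{1/2}P_{i-1}(2t-1)$, where $P_{i-1}$ is the Legendre polynomial.

Expand the kernels $K_a(1,\cdot)$ and $K_b(1,\cdot)$ in this system. As in \cite{KNT}, the coefficients are finite linear combinations of the images of the powers under \eqref{transm}. Substituting the $N$-term sums into \eqref{transm} gives
\[
a_N=1+\Pi(a-1),\qquad b_N=\Pi b .
\]
The accuracy of these approximations is measured by
\[
\varepsilon_N=|B(1)|+\|a_1B^\#\|_{L^2(\mathcal L)}+\|b_1B^\#\|_{L^2(\mathcal L)} .
\]
It tends to zero by dominated convergence.

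\begin{theorem}\label{ThExp}
For all real $t$,
\begin{equation}\label{rem}
|a(it)-a_N(it)|+|b(it)-b_N(it)|\le\frac{C\varepsilon_N}{1+|t|}.
\end{equation}
\end{theorem}

\begin{proof}
We treat $b$; the proof for $a-1$ is the same. By \eqref{Pi}, $b-b_N=B\,P(B^\#b)$. Write $P$ as a Cauchy integral and move the contour to $\mathcal L$. This is allowed because $B^\#$ is holomorphic and bounded by $1$ in the left half-plane. The term $\beta_b/(z+1)$ of \eqref{split} is integrated by residues. For $\re k\ge0$ we get
\[
P(B^\#b)(k)=\frac{\beta_bB(1)}{k+1}+\frac1{2\pi i}\int_{\mathcal L}\frac{b_1(z)B^\#(z)}{(z+1)(k-z)}\,dz .
\]
Now use the Cauchy--Schwarz inequality together with
\begin{equation}\label{elem}
\frac{1+|t|}{(1+|y|)(1+|t-y|)}\le\frac1{1+|y|}+\frac1{1+|t-y|}.
\end{equation}
\end{proof}

\begin{remark}\label{Rrate}
Suppose that $\sigma\in C^3$ and that the nodes are real with $ci\le\kappa_i\le Ci$. Then $\varepsilon_N=O(N^{-\gamma})$ for some $\gamma>0$. Indeed,
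\[
|B(k)|^2\le\exp\Bigl(-4\re k\sum_i\frac{\kappa_i}{|k+\kappa_i|^2}\Bigr).
\]
For $\frac14\le\re k\le1$ and $|k|\le\sqrt N$, the terms with $i\ge\sqrt N$ contribute at least $c\log N$ to the sum. For larger $|k|$ we use $|B|\le1$ and $a_1,b_1=O(|k|^{-1})$.
\end{remark}

\section{Representation for the characteristic polynomial}\label{S4}

\begin{theorem}\label{ThRep}
For the ladder that interpolates $Y$ at the nodes,
\begin{equation}\label{rep}
\frac{D(it)}{D^0(it)}=a(it)+B(it)\,b(-it)+O\Bigl(\frac{\varepsilon_N}{1+|t|}\Bigr)
\end{equation}
uniformly in $t\in\mathbb R$.
\end{theorem}

\begin{proof}
For $v\in H^2$ put $\Gamma v=P(\rho v^\#)$. Since $Pv^\#=0$,
\[
(\Gamma v)(it)=\frac1{2\pi}\int_{\mathbb R}\frac{\rho(iy)-\rho(it)}{it-iy}\,v(-iy)\,dy .
\]
By \eqref{rho}, the difference quotient is at most
\[
\frac{C}{1+|t-y|}\Bigl(\frac1{1+|y|}+\frac1{1+|t|}\Bigr).
\]
Therefore \eqref{elem} gives
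\begin{equation}\label{Gam}
|(\Gamma v)(it)|\le\frac{C\|v\|}{1+|t|}.
\end{equation}
For $v\in\mathcal K$, formula \eqref{Pi} takes the form
\begin{equation}\label{Pirho}
\Pi(\rho v)=\rho v-B\,\Gamma(Jv).
\end{equation}

As $\rho\in H^2$, we have $\Pi(\rho B)=0$, and equation \eqref{eq} reads $Ju=\Pi(\rho(1+u))$. We test it on the combination of partial sums
\[
u_*=a_N-1+Jb_N .
\]
The function $\rho a_N-b=\rho(a_N-a)$ vanishes at the nodes, so $\Pi(\rho a_N)=b_N$. By \eqref{Pirho}, the residual is
\[
f:=Ju_*-\Pi\bigl(\rho(1+u_*)\bigr)=B\bigl[(a_N-1)^\#-\rho b_N^\#+\Gamma b_N\bigr].
\]
On the axis $aa^\#-bb^\#=1$. Hence $\rho b^\#=a^\#-1/a$ and $\Gamma b=1-1/a$. So the bracket vanishes when $a_N,b_N$ are replaced by $a,b$, and
\[
f=B\bigl[(a_N-a)^\#-\rho(b_N-b)^\#+\Gamma(b_N-b)\bigr].
\]
Theorem \ref{ThExp} and \eqref{Gam} give $|f(it)|\le C\varepsilon_N/(1+|t|)$.

The difference $v=u_*-u$ satisfies $Jv-\Pi(\rho v)=f$. Hence $\|v\|\le\|f\|/(1-q)\le C\varepsilon_N$. By \eqref{Pirho},
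\[
Jv-\rho v=f-B\,\Gamma(Jv).
\]
Since $v$ is real, $|Jv|=|v|$ on the axis, and \eqref{Gam} yields $(1-q)|v(it)|\le C\varepsilon_N/(1+|t|)$. Finally $g=a_N+Bb_N^\#-v$, and a second application of Theorem \ref{ThExp} gives \eqref{rep}.
\end{proof}

On the axis $|a+Bb^\#|\ge|a|-|b|=(|a|+|b|)^{-1}\ge c$. Proposition \ref{Pex} and Theorem \ref{ThRep} therefore show that the interpolating ladders satisfy
\begin{equation}\label{A}
Z(k)\to Y(k)\quad(\re k>0),\qquad |g(it)|\ge c,\qquad |g(it)-1|\le\frac C{1+|t|},
\end{equation}
the inequalities holding for large $N$.

\section{Convergence of the reconstruction}\label{S5}

In this section we consider any sequence of ladders satisfying \eqref{A}. Put $W=|g|^{-2}$ on the imaginary axis, so that $c\le W\le C$ and $|W-1|\le C/(1+|t|)$. Let
\[
\mathcal K_j=\{Q/D^0:\ \deg Q<N-j\}=\operatorname{span}\{e_i^0:\ i>j\}.
\]
The functions $ge_j=\sqrt{2\alpha_j}\,y_j/D^0$ are orthonormal with the weight $W$, and
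\begin{equation}\label{lam}
ge_j=\lambda_j(e_j^0+u_j),\qquad \lambda_j>0,\quad u_j\in\mathcal K_j .
\end{equation}
Comparing leading coefficients in \eqref{rec}, we find
\begin{equation}\label{prod}
\frac{\alpha_j\alpha_{j+1}}{\alpha_j^0\alpha_{j+1}^0}=\frac{\lambda_j^2}{\lambda_{j+1}^2}.
\end{equation}
The function $e_j^0+u_j$ is $W$-orthogonal to $\mathcal K_j$. Hence $\lambda_j^{-2}$ lies between $\inf W$ and $\sup W$, and
\begin{align}
\langle Wu_j,u_j\rangle&=-\langle(W-1)e_j^0,u_j\rangle,\label{id1}\\
\lambda_j^{-2}&=1+\langle(W-1)e_j^0,e_j^0\rangle+\langle(W-1)u_j,e_j^0\rangle.\label{id2}
\end{align}

\begin{lemma}\label{Lcomp}
Let $1\le j<N$ and $\zeta_j=y_j^0/y_{j+1}^0$. Then $|\lambda_j-1|^2\le C\alpha_j^0\zeta_j(1)$, and for $k>0$
\begin{equation}\label{comp}
\Bigl|\frac1{\lambda_j}\sqrt{\frac{\alpha_j}{\alpha_j^0}}\,\frac{y_j(k)}{y_j^0(k)}-1\Bigr|^2\le\frac Ck\,\frac{\zeta_j(1)}{\zeta_j(k)} .
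\end{equation}
\end{lemma}

\begin{proof}
On the imaginary axis one of $y_j^0,y_{j+1}^0$ is real and the other is purely imaginary. So \eqref{CD} with $l=1$ gives there
\[
\frac{|y_j^0|\,y_{j+1}^0(1)}{|1+k|}\le\Bigl|\sum_{i>j}\alpha_i^0y_i^0(1)\,y_i^0\Bigr| .
\]
Divide by $|D^0|$ and take norms. By orthonormality and \eqref{CD} with $k=l=1$, the squared norm of the right side is $\frac12y_j^0(1)y_{j+1}^0(1)$. Thus $\|e_j^0/(1+k)\|^2\le\alpha_j^0\zeta_j(1)$, and therefore
\[
\|(W-1)e_j^0\|^2\le C\alpha_j^0\zeta_j(1).
\]
By \eqref{id1} and \eqref{id2}, the same bound holds for $\|u_j\|^2$ and $|\lambda_j-1|^2$. Using \eqref{CD} once more,
\[
|u_j(k)|^2\le\|u_j\|^2\sum_{i>j}e_i^0(k)^2=\|u_j\|^2\,\frac{e_j^0(k)^2}{k\,\alpha_j^0\,\zeta_j(k)} .
\]
By \eqref{lam}, the left side of \eqref{comp} equals $|u_j(k)/e_j^0(k)|^2$.
\end{proof}

Next we regard ladders as canonical systems. For a measurable function $\chi:(0,\infty)\to[0,1]$ consider
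\begin{equation}\label{can}
\frac{dU}{d\ell}=-k\chi V,\qquad \frac{dV}{d\ell}=-k(1-\chi)U .
\end{equation}
For $\re k>0$ there is, up to a factor, one solution with $\int\bigl((1-\chi)|U|^2+\chi|V|^2\bigr)d\ell<\infty$. Its ratio $U(0)/V(0)$ is the Weyl function. We use the following consequence of the theorem of Krein and de Branges \cite[Ch.~5]{Rem}: \emph{if the Weyl functions of $\chi_N$ converge in $\re k>0$ to the Weyl function of $\chi$, then $\chi_N\to\chi$ weakly-$*$ in $L^\infty$.} The corresponding solutions, normalized by $V(0)=1$, then converge locally uniformly in $\ell$.

System \eqref{sys} takes the form \eqref{can} in the variable $\ell(x)=\int_0^x(\varsigma+1/\varsigma)$. For a ladder put $\ell_j=\alpha_1+\dots+\alpha_j$, $\ell_0=0$, $\ell_{N+1}=\infty$. Let $\chi=1$ on $(\ell_{j-1},\ell_j)$ for odd $j$, and $\chi=0$ there for even $j$. By \eqref{rec} the Weyl function is $Z$. At $\ell_j$ the normalized solution has components $y_j/y_1$ and $y_{j+1}/y_1$, the one with odd index being $V$.

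Since $Z^0\to1$, the reference systems converge to $\chi\equiv\frac12$, whose solution is $U=V=e^{-k\ell/2}$. An interval on which $\chi$ is $0$ or $1$ cannot persist in this limit. Recalling that $\ell_j^0=2x_j$, we conclude that for every $X$, locally uniformly in $\re k>0$,
\begin{equation}\label{ref}
x_N\to\infty,\qquad \max_{x_{j-1}\le X}\alpha_j^0\to0,\qquad \max_{x_j\le X}\Bigl|\frac{y_j^0(k)}{y_1^0(k)}-e^{-kx_j}\Bigr|\to0 .
\end{equation}

\begin{proposition}\label{Ploc}
Conditions \eqref{A} imply \eqref{main}.
\end{proposition}

\begin{proof}
It suffices to show that $\sigma_j\to\varsigma(x)$ along any sequence of pairs $(N,j)$ with $N\to\infty$, $j$ of fixed parity and $x_j\to x<\infty$. We may pass to further subsequences.

By \eqref{ref}, $\alpha_i^0\to0$ and $\zeta_i(k)\to1$ for $i=j,j+1$. Lemma \ref{Lcomp} then gives $\lambda_j,\lambda_{j+1}\to1$. Next,
\[
\frac{y_1}{y_1^0}=g\,\frac{1+Z^0}{1+Z},\qquad |g(k)-1|\le\frac{\|g-1\|}{\sqrt{2k}},\qquad Y(k)=1+O(1/k).
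\]
Combining these facts with \eqref{comp} and \eqref{ref}, we obtain for every sufficiently large fixed $k$
\begin{equation}\label{key}
\limsup_{N\to\infty}\Bigl|\sqrt{\frac{\alpha_i}{\alpha_i^0}}\,\frac{y_i(k)}{y_1(k)}\,e^{kx}-1\Bigr|\le\frac C{\sqrt k},\qquad i=j,\,j+1 .
\end{equation}
Let $(U_N,V_N)$ be the normalized solution for the ladder. Multiplying the two relations \eqref{key} and using \eqref{prod}, we get
\begin{equation}\label{key2}
\limsup_{N\to\infty}\bigl|e^{2kx}(U_NV_N)(\ell_j)-1\bigr|\le C/\sqrt k .
\end{equation}

For $k>0$ the product $U_NV_N$ is nonincreasing in $\ell$, by \eqref{can}. It converges locally uniformly to the corresponding product for \eqref{sys}, which tends to $0$ at infinity. So \eqref{key2} forces $\ell_j$ to be bounded, and we may assume $\ell_j\to\ell(x_*)$ for some $x_*$. By \eqref{UV} and Lemma \ref{Ljost}, the limits of $V_N(\ell_j)$ and $U_N(\ell_j)$ are
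\begin{equation}\label{lim}
\varsigma(x_*)^{-1/2}e^{-kx_*}\bigl(1+O(1/k)\bigr)\quad\text{and}\quad\varsigma(x_*)^{1/2}e^{-kx_*}\bigl(1+O(1/k)\bigr).
\end{equation}
Now \eqref{key2} says that $e^{2k(x-x_*)}\to1$ as $k\to\infty$. Hence $x_*=x$.

The ratio $y_j/y_1$ equals $V_N(\ell_j)$ for odd $j$ and $U_N(\ell_j)$ for even $j$. Insert \eqref{lim} into \eqref{key} with $i=j$ and let $k\to\infty$. We find that $\alpha_j/\alpha_j^0$ tends to $\varsigma(x)$ for odd $j$ and to $1/\varsigma(x)$ for even $j$.
\end{proof}

The deepest steps $\alpha_j^0$ need not be small, so the centre of the disc requires a separate argument. We shall use the identity
\begin{equation}\label{Bprime}
\sum_{j=1}^N|e_j^0(it)|^2=|B'(it)|=\sum_{i=1}^N\frac{2\re\kappa_i}{|it+\kappa_i|^2}.
\end{equation}

\begin{proposition}\label{Punif}
Suppose that $\sigma\in C^3$, that \eqref{A} holds, and that
\begin{equation}\label{Bcond}
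\int_{\mathbb R}\bigl|g-a-Bb^\#\bigr|\,|B'|\,dt\to0,
\end{equation}
all functions being evaluated at $it$. Then $\max_{1\le j\le N}|\sigma_j-\sigma(r_j)|\to0$.
\end{proposition}

\begin{proof}
Fix $X>0$ and choose $m=m(N)$ with $x_m\to X$. Let $T$ be the compression to $\mathcal K_m$ of multiplication by $W-1$, and let $\|T\|_1$ be its trace norm. For $j>m$, identities \eqref{id1} and \eqref{id2} give
\[
|\log\lambda_j|\le C\bigl(|\langle Te_j^0,e_j^0\rangle|+\|Te_j^0\|^2\bigr).
\]
Since $\|T\|\le C$, it follows from \eqref{prod} that
\begin{equation}\label{TV}
\sum_{m<j<N}|\log\sigma_{j+1}-\log\sigma_j|\le4\sum_{j>m}|\log\lambda_j|\le C\|T\|_1 .
\end{equation}

Put $G=a+Bb^\#$. Because $|a|^2-|b|^2=1$, we have $|G|^{-2}=1-2\re(Bb^\#/G)$ on the axis. Therefore
\[
W-1=-2\re\frac{Bb^\#}{g}+R,\qquad |R|\le C|g-G| .
\]
By \eqref{Bprime}, the compression of $R$ has trace norm at most $\frac1{2\pi}\int|R||B'|dt$. This tends to zero by \eqref{Bcond}.

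For $v\in\mathcal K_m$ put $\tilde v=B\bar v$ on the axis. This defines an antiunitary map of $\mathcal K_m$. By the minimum principle, $|g|\ge c$ in the whole right half-plane. Write $b=\beta_b/(k+1)+b_2$, where $b_2=O(|k|^{-2})$. For $u,v\in\mathcal K_m$, Cauchy's theorem gives
\[
\Bigl\langle\frac{Bb^\#}gu,v\Bigr\rangle=\beta_b\frac{u(1)\tilde v(1)}{g(1)}+\frac1{2\pi i}\int_{\re k=1/4}b_2(-k)\,\frac{u(k)\tilde v(k)}{g(k)}\,dk .
\]
The rank-one form $u(k)\tilde v(k)$ has norm
\[
S(k)=\sum_{j>m}|e_j^0(k)|^2=\frac{2\re\bigl(y_m^0(k)\overline{y_{m+1}^0(k)}\bigr)}{|D^0(k)|^2\re k}\le\frac1{2\re k}.
\]
Since $y_1^0/D^0=1/(1+Z^0)\to\frac12$, relation \eqref{ref} gives $S(k)\to e^{-2X\re k}/(2\re k)$. By dominated convergence, $\limsup_N\|T\|_1\le Ce^{-X/2}$, with $C$ independent of $X$.

By Proposition \ref{Ploc}, $\sigma_{m+1}\to\sigma(e^{-X})$. By \eqref{TV}, all the later $\sigma_j$ differ from this value by at most $Ce^{-X/2}+o(1)$. The same is true of $\sigma(r_j)$ for $j>m$. The indices $j\le m$ are covered by Proposition \ref{Ploc}. It remains to let $X\to\infty$.
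\end{proof}

\begin{theorem}\label{ThMain}
Let $\sigma\in C^2[0,1]$ be positive, and let the nodes satisfy \eqref{muntz}. For every $N$ there is a unique ladder interpolating $Y$ at the nodes. As $N\to\infty$, one has $r_N\to0$ and $\max_j(r_{j-1}-r_j)\to0$, where $r_0=1$, and \eqref{main} holds for every $\delta>0$.

If in addition $\sigma\in C^3[0,1]$ and the nodes are real with $ci\le\kappa_i\le Ci$, then
\[
\max_{1\le j\le N}|\sigma_j-\sigma(r_j)|\to0 .
\]
\end{theorem}

\begin{proof}
The first part follows from Proposition \ref{Pex}, \eqref{A}, \eqref{ref} and Proposition \ref{Ploc}. For the nodes in the second part, \eqref{Bprime} gives
\begin{equation}\label{Bb}
|B'(it)|\le C\min\Bigl(\log N,\frac{N^2}{1+t^2}\Bigr),\qquad \int_{\mathbb R}|B'(it)|\,dt=2\pi N .
\end{equation}
Hence $\int|B'(it)|(1+|t|)^{-1}dt\le C\log^2N$. Theorem \ref{ThRep} and Remark \ref{Rrate} now give \eqref{Bcond}, and Proposition \ref{Punif} applies.
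\end{proof}

\begin{remark}
Pad\'e approximation at a fixed point $\kappa>0$ is included, by taking all nodes equal to $\kappa$. One may also replace $x_j$ by the sum of the odd, or of the even, steps up to $j$. These sums are the primary and dual grid points, and on bounded ranges they differ from $x_j$ by $o(1)$, because the reference functions $\chi$ converge weakly to $\frac12$.
\end{remark}

\section{Explicit grids and resistor networks}\label{S6}

\begin{example}\label{Ex1}
Let $\kappa_l=l$, so that the data are the first $N$ nonzero eigenvalues of $\Lambda$. Put $\mu=N+\frac12$. The operator
\[
y(s)\mapsto\frac{\mu^2-s^2}{4s}\bigl(y(s-1)-y(s+1)\bigr)
\]
acts on the even polynomials of degree at most $2N$ that vanish at $\mu$. It is triangular with respect to the degree, with eigenvalues $1,\ldots,N$. For an eigenfunction with eigenvalue $l$, the values $y_j=y(j-\frac12)$ do not all vanish. They satisfy $y_0=y_1$, $y_{N+1}=0$ and the recurrence in \eqref{rec} at $k=l$, with the coefficients
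\[
\alpha_j^0=\frac2{N+1-j}-\frac2{N+j}.
\]
By uniqueness these are the reference steps. Summation gives $r_j=1-j^2/N^2+o(1)$ uniformly in $j$. Thus $\max_j|\sigma_j-\sigma(1-j^2/N^2)|\to0$ for $\sigma\in C^3$.
\end{example}

\begin{example}\label{Ex2}
Let $n=2N+1$, $h=2\pi/n$ and $\kappa_l=\frac2h\sin\frac{lh}2$. Then $2l/\pi\le\kappa_l\le l$. The operator
\[
y(s)\mapsto\tfrac12\cot s\,\bigl(y(s-h/2)-y(s+h/2)\bigr)
\]
is triangular on the span of $\cos s,\ldots,\cos^Ns$, with eigenvalues $\sin(lh/2)$. Evaluating its eigenfunctions at $s=(2j-1)h/4$ and arguing as above, we obtain
\begin{equation}\label{tan}
\alpha_j^0=h\tan\frac{(2j-1)\pi}{2n},\qquad r_j=\cos\frac{\pi j}n+o(1)
\end{equation}
uniformly in $j$. These steps are known; see \cite{BDGM} and the references there.
\end{example}

We keep the notation of Example \ref{Ex2}. Consider the circular graph with $n$ boundary vertices and $N$ layers of $n$ edges each, numbered from the boundary inward. Layer $N$ consists of spokes meeting at the centre. Going outward, rings alternate with layers of spokes. This is the graph used in \cite{BDG}. A network on it is \emph{layered} if all edges of layer $j$ have the same conductance $\gamma_j$. Its response matrix maps boundary voltages to boundary currents.

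We divide the unit circle into $n$ arcs of length $h$ with midpoints $\theta_\nu=\nu h$. A unit voltage is applied on one arc and zero voltage on the others, and the current density is measured at the midpoints. If $\mathbf 1_\nu$ is the indicator function of the $\nu$th arc, the measured matrix is
\[
M_{\nu'\nu}=h\,(\Lambda\mathbf 1_\nu)(\theta_{\nu'}).
\]

\begin{theorem}\label{ThNet}
Let $\sigma\in C^4[0,1]$ be positive. For every sufficiently large odd $n$ there is exactly one layered network with response matrix $M$. Put $\gamma_j^0=\tan\frac{(2j-1)\pi}{2n}$ for rings and $\gamma_j^0=\cot\frac{(2j-1)\pi}{2n}$ for spokes. Then
\[
\max_{1\le j\le N}\Bigl|\frac{\gamma_j}{\gamma_j^0}-\sigma\Bigl(\cos\frac{\pi j}n\Bigr)\Bigr|\to0,\qquad n\to\infty .
\]
\end{theorem}

\begin{proof}
The matrix $M$ and the response matrix of a layered network are both symmetric circulants that annihilate constants. So we compare their eigenvalues on the vectors $(e^{il\theta_\nu})_\nu$, $1\le l\le N$.

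Write $\gamma_j=\alpha_j/h$ for rings and $\gamma_j=h/\alpha_j$ for spokes. On the $l$th mode the centre has potential zero, a ring adds the conductance $h\alpha_j\kappa_l^2$ in parallel, and a layer of spokes adds the resistance $\alpha_j/h$ in series. The eigenvalue of the network is therefore $h\kappa_lZ(\kappa_l)$ for even $N$ and $h\kappa_l/Z(\kappa_l)$ for odd $N$.

By Lemma \ref{Ljost} and Cauchy's estimates, $Y(k)=1+\beta/k+Y_2(k)$ with a constant $\beta$ and
\begin{equation}\label{Y2}
|Y_2(k)|\le C|k|^{-2},\qquad |Y_2'(k)|\le C|k|^{-3},\qquad \re k\ge0 .
\end{equation}
The step function $\sum_\nu e^{il\theta_\nu}\mathbf 1_\nu$ has the Fourier series
\[
\sum_{m\in\mathbb Z}\frac{(-1)^m\kappa_l}{l+mn}\,e^{i(l+mn)\theta}.
\]
We apply the three parts of the symbol $|k|+\beta+|k|Y_2(|k|)$ of $\Lambda$ and evaluate at $\theta_\nu$. The first part gives the factor $\kappa_l$, by Abel summation. The second gives the factor $\beta$, and the third gives an absolutely convergent series. So the eigenvalue of $M$ is $h\kappa_l\Phi(l)$, where
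\[
\Phi(k)=1+\frac\beta{z(k)}+\sum_{m\ge0}(-1)^m\bigl[Y_2(mn+k)+Y_2(mn+n-k)\bigr],\qquad z(k)=\frac2h\sin\frac{hk}2 .
\]
The function $z$ maps the strip $0<\re k<n$ onto the right half-plane and identifies exactly the points $k$ and $n-k$. As $\Phi(k)=\Phi(n-k)$, we have $\Phi(k)=\widetilde Y(z(k))$, where $\widetilde Y$ is real and holomorphic for $\re z>0$.

Let $0<\re k\le n/2$ and $z=z(k)$. By \eqref{Y2},
\[
\widetilde Y(z)-Y(z)=Y_2(k)-Y_2(z)+O(h^2).
\]
If $|k|\ge1/h$, both $Y_2(k)$ and $Y_2(z)$ are $O(h^2)$, because $|z|\ge2|k|/\pi$. If $|k|\le1/h$, then $|z-k|\le h^2|k|^3/20$, and the bound for $Y_2'$ shows that their difference is $O(h^2)$. Thus
\begin{equation}\label{close}
\sup_{\re z>0}|\widetilde Y(z)-Y(z)|\le CN^{-2}.
\end{equation}

For even $N$, the network has response matrix $M$ exactly when $Z$ interpolates $\widetilde Y$ at the nodes. For odd $N$ it must interpolate $1/\widetilde Y$. Replacing $\sigma,Y,\widetilde Y$ by their reciprocals reduces the odd case to the same problem, and \eqref{close} persists because $\re Y\ge c$.

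By \eqref{close}, the function $\tilde\rho=(\widetilde Y-1)/(\widetilde Y+1)$ differs from $\rho$ by $O(N^{-2})$. For large $N$, Proposition \ref{Pex} gives existence and uniqueness of the ladder, and it gives $Z\to Y$. Let $\tilde u$ and $u$ solve \eqref{eq} for $\tilde\rho$ and $\rho$ respectively, and put $d=\tilde u-u$. Then
\[
Jd=\Pi(\tilde\rho d)+\Pi\bigl((\tilde\rho-\rho)(1-B+u)\bigr).
\]
We have $\|u\|\le C$. Also $|1-B(it)|\le\min(2,CN^2/|t|)$, so $\|1-B\|\le CN$. Hence $\|d\|\le C/N$. Since $d\in\mathcal K$, relations \eqref{Bprime} and \eqref{Bb} give
\[
|d(it)|\le\|d\|\,|B'(it)|^{1/2}\le C\min\Bigl(\frac{\sqrt{\log N}}N,\frac1{1+|t|}\Bigr),
\]
\[
\int_{\mathbb R}|d|\,|B'|\,dt\le\frac CN\sqrt{N\log N}\to0 .
\]
The function $1+u$ satisfies the inequalities in \eqref{A} and, by the proof of Theorem \ref{ThMain}, also \eqref{Bcond}. The last two estimates show that the same holds for $1+\tilde u$. So Proposition \ref{Punif} applies to the ladder of the network.

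By \eqref{recon} and \eqref{tan}, $\gamma_j/\gamma_j^0$ equals $\sigma_j$ for even $N$. For odd $N$ it equals $1/\sigma_j$, and $\sigma_j$ then approximates $1/\sigma$. The formula for $r_j$ in \eqref{tan} completes the proof.
\end{proof}

\section{Conclusions}

Representation \eqref{rep} describes the characteristic polynomial of the interpolating ladder uniformly on the imaginary axis. It yields the convergence of inversion on optimal grids for all interpolation nodes satisfying \eqref{muntz}, and the continuum limit \eqref{main2} of layered resistor networks.

The results concern exact data and give no rate of convergence. Uniformity up to the centre is proved for nodes comparable with $1,\ldots,N$, and Theorem \ref{ThNet} treats one measurement scheme. The continuum limit for conductivities that depend on the angle is not settled here.

\begin{thebibliography}{99}

\bibitem{AAK} V. M. Adamyan, D. Z. Arov, M. G. Krein, Infinite Hankel matrices and generalized problems of Carath\'eodory--Fej\'er and I. Schur, Funct. Anal. Appl. 2 (1968).

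\bibitem{BD} L. Borcea, V. Druskin, Optimal finite difference grids for direct and inverse Sturm--Liouville problems, Inverse Problems 18 (2002).

\bibitem{BDG} L. Borcea, V. Druskin, F. Guevara Vasquez, Electrical impedance tomography with resistor networks, Inverse Problems 24 (2008), 035013.

\bibitem{BDGM} L. Borcea, V. Druskin, F. Guevara Vasquez, A. V. Mamonov, Resistor network approaches to electrical impedance tomography, in: Inverse Problems and Applications: Inside Out II, MSRI Publ. 60, Cambridge University Press.

\bibitem{BDKn} L. Borcea, V. Druskin, L. Knizhnerman, On the continuum limit of a discrete inverse spectral problem on optimal finite difference grids, Comm. Pure Appl. Math. 58 (2005).

\bibitem{BEZ} P. Borwein, T. Erd\'elyi, J. Zhang, M\"untz systems and orthogonal M\"untz--Legendre polynomials, Trans. Amer. Math. Soc. 342 (1994).

\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler, D. Vertigan, R\'eseaux \'electriques planaires II, Comment. Math. Helv. 71 (1996).

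\bibitem{CIM} E. B. Curtis, D. Ingerman, J. A. Morrow, Circular planar graphs and resistor networks, Linear Algebra Appl. 283 (1998).

\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, Stability in the inverse Steklov problem on warped product Riemannian manifolds, J. Geom. Anal. 31 (2021).

\bibitem{DK} V. Druskin, L. Knizhnerman, Gaussian spectral rules for the three-point second differences I, SIAM J. Numer. Anal. 37 (1999).

\bibitem{Gant} F. R. Gantmacher, The Theory of Matrices, Vol. II, Chelsea, 1959.

\bibitem{Ing} D. Ingerman, Discrete and continuous Dirichlet-to-Neumann maps in the layered case, SIAM J. Math. Anal. 31 (2000).

\bibitem{IDK} D. Ingerman, V. Druskin, L. Knizhnerman, Optimal finite difference grids and rational approximations of the square root I, Comm. Pure Appl. Math. 53 (2000).

\bibitem{KNT} V. V. Kravchenko, L. J. Navarro, S. M. Torba, Representation of solutions to the one-dimensional Schr\"odinger equation in terms of Neumann series of Bessel functions, arXiv:1508.02738.

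\bibitem{KT} V. V. Kravchenko, S. M. Torba, Transmutation operators and a new representation for solutions of perturbed Bessel equations, arXiv:2005.10403.

\bibitem{Rem} C. Remling, Spectral Theory of Canonical Systems, De Gruyter, 2018.

\end{thebibliography}

\end{document}
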